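\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\aw}{\mathfrak{aw}(n)}
\newcommand{\baw}{\overline{\mathfrak{aw}}(n)}
\newcommand{\ospq}{\mathfrak{osp}_q(1\vert 2)}
\newcommand{\Uqsl}{\mathcal{U}_Q(\mathfrak{sl}_2)}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title[Defining relations in higher rank]{Defining relations for the higher rank $q$-Bannai-Ito and Askey-Wilson algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete set of defining relations for the higher rank $q$-Bannai-Ito algebra $\cA_n^q$, or equivalently the higher rank Askey-Wilson algebra, for every $n\geq3$ and every $q\neq0,\pm1$. It consists of the known $q$-anticommutation relations, a Casimir relation for any three adjacent intervals of $\{1,\dots,n\}$ and a crossing relation for any four. The last two families are central modulo the first. We also determine exactly for which pairs of subsets the $q$-anticommutation relation holds. For $n\geq4$ the crossing relations cannot be replaced by Casimir relations: apart from four values of $q$, imposing all rank one Casimir relations instead yields the product of $\cA_n^q$ with $2^n\sum_{k\geq4}\binom nk$ copies of $\mC$. This answers questions of De Clercq and of Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy.
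\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $q$-Bannai-Ito algebra is generated by the intermediate Casimir operators in the threefold tensor product of the quantum superalgebra $\ospq$, see \cite{GVZ}. Up to a change of parameter, its relations are those of the universal Askey-Wilson algebra \cite{Ter}. De Bie, De Clercq and van de Vijver \cite{DDV} attached an operator $\Ga_A\in\ospq^{\otimes n}$ to every subset $A$ of $[n]=\{1,\dots,n\}$. These operators generate the higher rank $q$-Bannai-Ito algebra $\cA_n^q$, and their analogs for $\Uqsl$ generate the higher rank Askey-Wilson algebra $AW(n)_Q$. The main identity of \cite{DDV} is the \emph{standard relation}
\begin{equation}\label{eq:BI}
q^{1/2}\Ga_A\Ga_B+q^{-1/2}\Ga_B\Ga_A=\Ga_{A\triangle B}+(q^{1/2}+q^{-1/2})\left(\Ga_{A\cap B}\Ga_{A\cup B}+\Ga_{A\setminus B}\Ga_{B\setminus A}\right),
\end{equation}
where $A\triangle B$ is the symmetric difference. It is proven in \cite[Theorem 1]{DDV} when $A$ is an interval and $A\setminus B<A\cap B<B\setminus A$, and for the cyclic permutations of such a triple $(A,B,A\triangle B)$.

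De Clercq \cite{DC} extended \eqref{eq:BI} to all nested pairs and to three larger families of pairs. She reported computer evidence that these families are the most general ones, and asked which relations must be added, if any, to define the algebra abstractly. Cooke and Lacabanne \cite{CL} identified $AW(n)_Q$, for an indeterminate $Q$, with the Kauffman bracket skein algebra of the sphere with $n+1$ punctures, and found a presentation for $n=4$. Chen \cite{Chen} studied this skein algebra for all $n$ in terms of the curves around at most three punctures. He showed that relations of degree at most six suffice, and refers to a sequel for an explicit list. These results do not say how far the standard relations are from being complete.

That problem was given a precise form by Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy \cite{CFPR}. They defined an algebra $\aw$ by a short list of relations of the type \eqref{eq:BI}, with one generator for each interval, and constructed a braid group action on it; see also Wang and Yang \cite{WY}. This algebra surjects onto $AW(n)_Q$, and the rank one Casimir relation gives a large family of central elements in the kernel. Two questions are left open in the introduction of \cite{CFPR}. Is the kernel generated by central elements, as they checked for $n=4$? Is it generated by their family?

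In the present paper we settle these questions and those of De Clercq, for all $n\geq3$ and all $q\neq0,\pm1$, including roots of unity. Our main result, Theorem \ref{thm:main}, states that $\cA_n^q$ is defined by the standard relations, the rank one Casimir relation for any three adjacent intervals, and the \emph{crossing relation}
\begin{align*}
&\Ga_{13}\Ga_{24}+q^{-1}\Ga_{12}\Ga_{34}+q\,\Ga_{23}\Ga_{14}\\
&\quad=\Ga_1\Ga_{234}+\Ga_2\Ga_{134}+\Ga_3\Ga_{124}+\Ga_4\Ga_{123}+\frac{\Ga_{1234}}{q^{1/2}+q^{-1/2}}-h^2\,\Ga_1\Ga_2\Ga_3\Ga_4\\
&\qquad+q^{-1/2}h\,(\Ga_1\Ga_2\Ga_{34}+\Ga_3\Ga_4\Ga_{12})-q^{1/2}h\,(\Ga_2\Ga_3\Ga_{14}+\Ga_1\Ga_4\Ga_{23}).
\end{align*}
Here $h=q-q^{-1}$ and the indices $1,2,3,4$ stand for any four adjacent intervals. A relation of this kind already occurs in the rank two presentation of \cite{CL}. What is new is that nothing else is needed in any rank, and that the added relations are central in $\aw$. The first question of \cite{CFPR} thus has a positive answer.

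The second has a negative answer for every $n\geq4$. In Theorem \ref{thm:sharp} we also compute the discrepancy: except for four values of $q$, it consists of exactly $2^n\sum_{k\geq4}\binom nk$ one-dimensional factors. These are $q$-analogs of the exceptional trace functions found by Luo \cite{Luo} in the commutative setting. In Theorem \ref{thm:range} we prove that \eqref{eq:BI} holds for no pairs other than the nested ones and De Clercq's three families.

Our method is to identify $\aw$ with an algebra of simple closed curves, in which the skein product is imposed only on curves that cross at most twice. Associativity then controls the error in all other products. The induction on the number of crossings is in the spirit of Luo's reconstruction of characters from small subsurfaces \cite{Luo}.

Section \ref{sec:algebras} introduces the algebras and relations. In Section \ref{sec:skein} we construct the algebra of curves and its central elements. The presentation and the range of \eqref{eq:BI} are obtained in Section \ref{sec:presentation}, and Section \ref{sec:sharp} treats the quotient by the Casimir relations alone.

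\section{The algebras and their relations}\label{sec:algebras}

Throughout, $n\geq3$ and $q\in\mC\setminus\{0,\pm1\}$. We fix $q^{1/2}$ and put
\[
Q=iq^{1/2},\qquad d=Q+Q^{-1},\qquad x\circ y=\frac{Qxy-Q^{-1}yx}{Q-Q^{-1}}=\frac{q^{1/2}xy+q^{-1/2}yx}{q^{1/2}+q^{-1/2}}.
\]
Thus $Q^4\neq1$ and $d^2=2-q-q^{-1}\neq0$. If $x$ and $z$ commute, then
\begin{equation}\label{eq:assoc}
x\circ z=xz,\qquad (x\circ y)\circ z=x\circ(y\circ z),\qquad (y\circ x)\circ z=(y\circ z)\circ x.
\end{equation}
An \emph{interval} is a set $[i;j]=\{i,i+1,\dots,j\}$. We write $A<B$ if every element of $A$ is smaller than every element of $B$.

\subsection{The tensor product algebras}

We use the conventions of \cite{DDV}. The algebra $\ospq$ is generated by $A_\pm$, $K^{\pm1}$ and $P$, with $P^2=1$, $PK=KP$ and
\[
PA_\pm=-A_\pm P,\qquad KA_\pm=q^{\pm1/2}A_\pm K,\qquad A_+A_-+A_-A_+=\frac{K^2-K^{-2}}{q^{1/2}-q^{-1/2}}.
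\]
The algebra $\Uqsl$ is generated by $E$, $F$ and $L^{\pm1}$, with
\[
LE=Q^2EL,\qquad LF=Q^{-2}FL,\qquad [E,F]=\frac{L-L^{-1}}{Q-Q^{-1}}.
\]
Tensor products are ungraded. The elements $K$, $P$, $L$ are group-like, and
\begin{gather*}
\Delta(A_\pm)=A_\pm\otimes KP+K^{-1}\otimes A_\pm,\\
\Delta(E)=E\otimes1+L\otimes E,\qquad\Delta(F)=F\otimes L^{-1}+1\otimes F.
\end{gather*}
The Casimir operators are
\[
\Ga=\Big(-A_+A_-+\frac{q^{-1/2}K^2-q^{1/2}K^{-2}}{q-q^{-1}}\Big)P,\qquad \La=(Q-Q^{-1})^2FE+QL+Q^{-1}L^{-1}.
\]
For an interval $I\subseteq[n]$, let $\Ga_I$ and $\La_I$ be their iterated coproducts, placed in the positions $I$ of the $n$-fold tensor product. These elements generate $\cA_n^q$ and $AW(n)_Q$ respectively. We will use the normalization
\[
C_A=-(q^{1/2}+q^{-1/2})\,\Ga_A\quad\text{in }\cA_n^q,\qquad C_A=d^{-1}\La_A\quad\text{in }AW(n)_Q,
\]
in which $C_\emptyset=1$ and the standard relation reads
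\begin{equation}\label{eq:std}
C_A\circ C_B+C_{A\triangle B}=C_{A\setminus B}C_{B\setminus A}+C_{A\cap B}C_{A\cup B}.
\end{equation}
Suppose $A=I\cup A'$, where $I$ is the first maximal interval in $A$ and $H$ is the hole between $I$ and $A'$. By \cite[Theorem 1 and Corollary 1]{DDV}, $C_A$ is determined recursively by \eqref{eq:std} for the pair $(I\cup H,H\cup A')$. The reader may take this as the definition of $C_A$.

The embedding of $\Uqsl$ into $\ospq$ used in \cite{DDV} does not respect the coproducts. The following variant does. It is a form of the known correspondence between these two algebras, compare \cite{Zhang}.

\begin{proposition}\label{prop:BIAW}
There is an isomorphism $AW(n)_Q\to\cA_n^q$ that sends $\La_A$ to $-i(q-q^{-1})\Ga_A$, that is, $C_A$ to $C_A$, for all $A\subseteq[n]$.
\end{proposition}
\begin{proof}
Consider the assignment
\[
E\mapsto\frac{q-1}{Q-Q^{-1}}A_-K^{-1}P,\qquad F\mapsto A_+K,\qquad L\mapsto K^{-2}P.
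\]
We have $(A_-K^{-1}P)(A_+K)=-q^{-1/2}A_-A_+P$ and $(A_+K)(A_-K^{-1}P)=q^{-1/2}A_+A_-P$. It follows that the assignment defines an algebra morphism, and that $\La\mapsto-i(q-q^{-1})\Ga$. It commutes with $\Delta$, as one sees on the generators. It is injective, since it sends distinct PBW monomials to non-zero multiples of distinct PBW monomials. Its $n$th tensor power therefore has the stated effect for intervals, and for all sets by the recursion.
\end{proof}

\subsection{The three families of relations}

\begin{definition}
A pair $(A,B)$ of subsets of $[n]$ is \emph{admissible} if one set contains the other, or if the elements of $A\cup B$, read in increasing cyclic order from a suitable starting point, are those of $A\setminus B$, followed by those of $A\cap B$, followed by those of $B\setminus A$.

We denote by $\cB_n$ the algebra with generators $C_A$, $A\subseteq[n]$, subject to $C_\emptyset=1$ and to \eqref{eq:std} for all admissible pairs.
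\end{definition}

These are exactly the pairs treated in \cite[Theorems 3.1 and 3.2]{DC}. For nested or disjoint sets, \eqref{eq:std} says that $C_A$ and $C_B$ commute.

A \emph{chain} is an increasing or decreasing sequence $(I_1,\dots,I_k)$ of disjoint non-empty intervals, each adjacent to the next. For a chain $(I,H,J)$ we put
\begin{equation}\label{eq:hole}
C_{I,J}=-C_{I\cup H}\circ C_{H\cup J}+C_IC_J+C_HC_{I\cup H\cup J}.
\end{equation}
We put $C_{I,J}=C_{I\cup J}$ if $I$ and $J$ are adjacent or one of them is empty. In $\cB_n$ one has $C_{I,J}=C_{I\cup J}$ whenever $I<J$. Once a chain is fixed we abbreviate $I_j$ to $j$. For example, $C_{12}=C_{I_1\cup I_2}$, $C_{134}=C_{I_1,I_3\cup I_4}$ and $C_{31}=C_{I_3,I_1}$. With any subscript, $\La$ stands for $d\,C$.

The \emph{Casimir relation} of an increasing chain of length three is
\begin{equation}\label{eq:cas}
\begin{split}
\La_{13}\La_{31}={}&Q^{-2}\La_{12}^2+Q^2\La_{23}^2+\La_1^2+\La_2^2+\La_3^2+\La_{123}^2+\La_1\La_2\La_3\La_{123}-d^2\\
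&-Q^{-1}(\La_1\La_2+\La_3\La_{123})\La_{12}-Q(\La_2\La_3+\La_1\La_{123})\La_{23}.
\end{split}
\end{equation}
After eliminating $\La_{31}$ this is the usual evaluation of the cubic Casimir element in rank one, see \cite{BP} and \cite[Lemma 2]{DDV}. The \emph{crossing relation} of an increasing chain of length four is
\begin{equation}\label{eq:cross}
\begin{split}
\La_{13}\La_{24}={}&Q^{-2}\La_{12}\La_{34}+Q^2\La_{23}\La_{14}+\La_1\La_2\La_3\La_4-d\,\La_{1234}\\
&+\La_1\La_{234}+\La_2\La_{134}+\La_3\La_{124}+\La_4\La_{123}\\
&-Q^{-1}(\La_1\La_2\La_{34}+\La_3\La_4\La_{12})-Q(\La_2\La_3\La_{14}+\La_1\La_4\La_{23}).
\end{split}
\end{equation}
Under Proposition \ref{prop:BIAW} it becomes the relation displayed in the introduction.

\subsection{The algebra generated by intervals}

\begin{definition}[\cite{CFPR}]
The algebra $\aw$ has a generator $C_I$ for each non-empty interval $I\subseteq[n]$. Generators of nested or disjoint intervals commute, and
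\begin{align}
C_{12}&=-C_{23}\circ C_{13}+C_1C_2+C_3C_{123},\label{eq:aw3}\\
C_{14}&=-C_{13}\circ C_{34}+C_1C_4+C_3C_{134}\label{eq:aw4}
\end{align}
for all increasing and all decreasing chains of length three and four respectively.
\end{definition}

\begin{lemma}\label{lem:awB}
There is a surjective morphism $\aw\to\cB_n$ with $C_I\mapsto C_I$.
\end{lemma}
\begin{proof}
The commutation relations, and \eqref{eq:aw3} and \eqref{eq:aw4} for increasing chains, are standard relations. By \eqref{eq:assoc}, the relation \eqref{eq:aw3} for a decreasing chain $(I_3,I_2,I_1)$ is equivalent to \eqref{eq:std} for $(I_1\cup I_3,I_1\cup I_2)$.

For the remaining relation fix an increasing chain of length four and put
\[
(x_1,\dots,x_5)=(C_{12},C_{23},C_{34},C_{123},C_{234}),\quad (a_1,\dots,a_5)=(C_1,C_2,C_3,C_4,C_{1234}),
\]
with indices modulo $5$. Each $a_j$ commutes with all ten elements, and $x_j$ commutes with $x_{j+2}$. The ten relations \eqref{eq:aw3} among these elements are
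\begin{align*}
x_3\circ x_2\circ x_3&=x_2+(a_2a_4+a_3x_5)x_3-a_2a_3-a_4x_5,\\
x_3\circ x_4\circ x_3&=x_4+(a_3a_5+a_4x_1)x_3-a_4a_5-a_3x_1
\end{align*}
and their cyclic shifts. Let $\Pi_j$ be obtained by adding $j$ to all indices in
\[
\Pi_0=-x_3\circ x_2\circ x_1+a_3\,x_5\circ x_1+a_2\,x_3\circ x_4-x_5\circ x_4+a_5x_2-a_2a_3a_5.
\]
The two displayed relations and \eqref{eq:assoc} give $\Pi_0\circ x_3=\Pi_2$, and likewise $\Pi_j\circ x_{j+3}=\Pi_{j+2}$. So if one $\Pi_j$ vanishes, they all do. Expanding with \eqref{eq:hole}, one finds that the standard relation for $(I_2\cup I_3,I_1\cup I_3\cup I_4)$ is $\Pi_4=0$, whereas \eqref{eq:aw4} for the reversed chain is $\Pi_0=0$. Hence the morphism exists. It is surjective by the recursion for $C_A$.
\end{proof}

We will need two further relations in $\aw$, both found in \cite{CFPR}. For an increasing chain,
\begin{equation}\label{eq:aux}
\begin{split}
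C_{14}&=-C_{12}\circ C_{24}+C_1C_4+C_2C_{124},\\
C_{134}&=-C_{123}\circ C_{42}+C_{13}C_4+C_2C_{1234}.
\end{split}
\end{equation}
Indeed, the first has the same expansion as \eqref{eq:aw4}, and the second is $\Pi_1=0$.

We also use the following result of \cite{CFPR}. It is proven again in \cite{WY}, over any algebraically closed field of characteristic zero and for any $Q$ with $Q^4\neq1$.

\begin{proposition}[\cite{CFPR,WY}]\label{prop:braid}
There are automorphisms $\rho_1,\dots,\rho_{n-1}$ of $\aw$ satisfying the braid relations, such that
\[
\rho_i(C_{[j;i]})=C_{[j;i-1],\{i+1\}}\quad(j\leq i),\qquad \rho_i(C_{[i+1;k]})=C_{[i+2;k],\{i\}}\quad(k>i),
\]
and such that $\rho_i$ fixes all other generators.
\end{proposition}

\section{The skein approach}\label{sec:skein}

\subsection{An algebra of curves}

Consider the Riemann sphere with punctures $1,\dots,n$ on the real axis and a puncture $n+1$ at infinity, and put $V=[n+1]$. A \emph{curve} is a simple closed curve avoiding $V$, and a \emph{multicurve} is a disjoint union of curves. A disc always has its boundary disjoint from $V$. For the standard facts on mapping class groups used below we refer to \cite{FM}.

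The skein algebra $\cS_n$ has a basis consisting of the isotopy classes of multicurves without contractible components \cite{PS}. A contractible component counts as a factor $-d$. The product $\alpha\beta$ of transverse multicurves is the sum of all smoothings of their crossings, each crossing contributing a factor $Q^{\pm1/2}$ by Kauffman's rule. The number of crossings is even, so only integer powers of $Q$ occur.

For $A\subseteq[n]$, let $s_A$ be the curve that encloses $A$ and passes below the other punctures. We choose the orientation so that for an increasing chain
\begin{equation}\label{eq:two}
s_{12}s_{23}=Q\,s_{13}+Q^{-1}s_{31}+s_1s_3+s_2s_{123},
\end{equation}
where $s_{31}$ passes above $I_2$. Reversing the product exchanges $Q$ and $Q^{-1}$. Every product of two curves with two crossings has this shape.

\begin{definition}
The algebra $\cT_n$ has a generator $[\gamma]$ for each isotopy class of curves. Generators of disjoint curves commute, and $[\gamma]=-d$ if $\gamma$ is contractible. Sending a multicurve to the product of its components then defines a linear map $\cS_n\to\cT_n$, $x\mapsto[x]$. The remaining relations are $[\alpha][\beta]=[\alpha\beta]$ for all curves $\alpha,\beta$ with two crossings.
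\end{definition}

The mapping class group acts on $\cT_n$. We write $c_\gamma=-[\gamma]/d$. Suppose that $\alpha\beta=Q\gamma+Q^{-1}\gamma'+\delta_1\delta_2+\delta_3\delta_4$ as in \eqref{eq:two}. Since $Q^4\neq1$, the relations for $(\alpha,\beta)$ and $(\beta,\alpha)$ are together equivalent to
\begin{equation}\label{eq:curve}
c_\alpha\circ c_\beta+c_\gamma=c_{\delta_1}c_{\delta_2}+c_{\delta_3}c_{\delta_4}
\end{equation}
and the same relation for $(\beta,\alpha)$.

\begin{proposition}\label{prop:iso}
The assignment $\La_A\mapsto-[s_A]$ and the map of Lemma \ref{lem:awB} give isomorphisms $\aw\cong\cB_n\cong\cT_n$.
\end{proposition}
\begin{proof}
View the lower half-plane as a round disc with the punctures on its boundary. Then $s_A$ bounds a neighbourhood of the convex hull of $A$. Let $(A,B)$ be admissible. If the sets are nested or disjoint, then $s_A$ and $s_B$ can be taken disjoint. Otherwise the convex hulls of $A\setminus B$, $A\cap B$ and $B\setminus A$ are disjoint and in positive cyclic order. This is the configuration of \eqref{eq:two}, and \eqref{eq:curve} becomes \eqref{eq:std}; the same argument is used in \cite{CL}. We thus obtain morphisms $\aw\to\cB_n\to\cT_n$. Call their composite $\psi$.

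Let $\sigma_i$ be the half twist in which the puncture $i$ passes below $i+1$. On generators one sees that $\psi\rho_i=\sigma_i\psi$. Every non-contractible curve is a braid image of some $s_{[k]}$, so $\psi$ is surjective. It remains to construct a left inverse.

We first show that for $b<n$ and a possibly empty interval $I<[a;b]$,
\begin{equation}\label{eq:move}
\rho_a\rho_{a+1}\cdots\rho_b\,(C_{I,[a;b]})=C_{I,[a+1;b+1]}.
\end{equation}
Apply $\rho_i$ to the definition of $C_{124}$ for the chain $([j;i-1],\{i\},\{i+1\},[i+2;k])$. By the second relation in \eqref{eq:aux} this gives
\[
\rho_i(C_{[j;i],[i+2;k]})=C_{[j;i-1],[i+1;k]}.
\]
The formula also holds for $k=i+1$, by definition, and for $j=i$, by \eqref{eq:aw3}. Using it for $i=b,b-1,\dots,a$ proves \eqref{eq:move} when $I\cup[a;b]$ is an interval. Otherwise let $H$ be the hole and apply $\rho_a\cdots\rho_b$ to \eqref{eq:hole}. By the case just proven, we obtain the right-hand side of the first relation in \eqref{eq:aux} for the chain $(I,H,\{a\},[a+1;b+1])$. This proves \eqref{eq:move}.

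The stabilizer of $s_{[k]}$ in the braid group is generated by the $\sigma_i$ with $i\neq k$ and, if $k<n$, by $\sigma_k\cdots\sigma_1\sigma_1\cdots\sigma_k$. The $\rho_i$ with $i\neq k$ fix $C_{[k]}$. By \eqref{eq:move} we have $\rho_1\cdots\rho_k(C_{[k]})=C_{[2;k+1]}$. The reflection $j\mapsto n+1-j$ induces an automorphism of $\aw$ that conjugates $\rho_i$ into $\rho_{n-i}$, so \eqref{eq:move} also gives $\rho_k\cdots\rho_1(C_{[2;k+1]})=C_{[k]}$. Hence the whole stabilizer fixes $C_{[k]}$, and we may define
\[
\phi(c_{g(s_{[k]})})=g(C_{[k]})
\]
for all braids $g$. The curves $s_{I\cup J}$ obey the analog of \eqref{eq:move}, so $\phi(c_{s_{I\cup J}})=C_{I,J}$ for all intervals $I<J$.

Two disjoint curves are carried by a braid to the curves of nested or disjoint intervals, so their images under $\phi$ commute. Now take an ordered pair of curves with two crossings. If each of the three bounded regions contains a puncture, a braid carries the pair to some $(s_{12},s_{23})$, and the image of \eqref{eq:curve} is a braid image of \eqref{eq:hole}. If a region is empty, then \eqref{eq:curve} only says that two disjoint curves commute. So $\phi$ extends to a morphism $\cT_n\to\aw$, and $\phi\psi=\mathrm{id}$.
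\end{proof}

From now on we identify these three algebras.

\subsection{Reduction to four crossings}

Let $\pi:\cT_n\to\cS_n$ be the morphism with $\pi[x]=x$. We define the \emph{defect} of $x,y\in\cS_n$ as
\[
D(x,y)=[x][y]-[xy].
\]
Modulo all defects the map $x\mapsto[x]$ is an inverse of $\pi$, so the defects generate $\ker\pi$. Expanding $[x][y][z]-[xyz]$ in two ways gives
\begin{equation}\label{eq:cocycle}
[x]D(y,z)+D(x,yz)=D(x,y)[z]+D(xy,z).
\end{equation}

\begin{lemma}\label{lem:components}
Let $\mathcal I$ be an ideal containing the defects of all pairs of multicurves with fewer than $N$ crossings, and let $\alpha,\beta$ be multicurves with $N>0$ crossings. If two components of $\alpha$, or two components of $\beta$, carry crossings, then $D(\alpha,\beta)\in\mathcal I$. Otherwise $D(\alpha,\beta)$ is the defect of the two crossing components, multiplied by the remaining components.
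\end{lemma}
\begin{proof}
If $\beta=\beta_1\sqcup\beta_2$, then \eqref{eq:cocycle} gives
\begin{equation}\label{eq:split}
D(\alpha,\beta_1\beta_2)=D(\alpha,\beta_1)[\beta_2]+D(\alpha\beta_1,\beta_2).
\end{equation}
If both $\beta_j$ meet $\alpha$, all defects on the right involve fewer than $N$ crossings. If $\beta_2$ misses $\alpha$, the last term is zero. The argument for $\alpha$ is symmetric.
\end{proof}

In particular the defect of two multicurves vanishes if they have at most two crossings, or four crossings that are spread over two components of one of them. We will use this without further mention.

\begin{proposition}\label{prop:four}
The ideal $\ker\pi$ is generated by the defects of pairs of curves with four crossings.
\end{proposition}
\begin{proof}
Let $\mathcal I$ be the ideal they generate. We prove $D(\alpha,\beta)\in\mathcal I$ by induction on the number $N$ of crossings. By Lemma \ref{lem:components} we may assume that $\alpha$ and $\beta$ are curves and $N\geq6$.

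Take a thin rectangle around a segment of $\alpha$ containing three consecutive crossings. Inside it, $\beta$ consists of three parallel segments $u_1v_1$, $u_2v_2$, $u_3v_3$. The outside of the rectangle is a disc, in which $\beta$ joins the six endpoints by disjoint arcs. Only two of the five possible matchings make $\beta$ connected, and they differ by exchanging $u$ and $v$. So we may assume that the outer arcs are $v_1v_2$, $u_2u_3$ and $u_1v_3$.

Replace the three inner segments by $u_1v_3$, $u_2v_1$ and $u_3v_2$. This produces two curves $\beta_1,\beta_2$ that cross each other twice. Both meet $\alpha$, in $N$ points altogether. We number them so that
\[
4\leq|\alpha\cap\beta_1|\leq N-2.
\]
One smoothing of $\beta_1\beta_2$ is $\beta$, with coefficient $Q^{\pm1}$. The other three have only one strand running through the rectangle, so after an isotopy they meet $\alpha$ in $N-2$ points. Hence $D(\alpha,\beta_1\beta_2)\equiv Q^{\pm1}D(\alpha,\beta)$ modulo $\mathcal I$.

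Since $D(\beta_1,\beta_2)=0$, formula \eqref{eq:split} still holds. Its first term on the right lies in $\mathcal I$ by induction. So does the second, because each smoothing of $\alpha\beta_1$ meets $\beta_2$ in $|\alpha\cap\beta_2|+2\leq N-2$ points.
\end{proof}

\subsection{The defects of four crossings}

Consider a graph drawn on the sphere, whose vertices are disjoint closed discs and whose edges avoid the punctures. Its \emph{medial diagram} is obtained by pulling the boundaries of the discs together along each edge and inserting a crossing there. The two smoothings of this crossing correspond to deleting and contracting the edge. Contracting an edge between discs $b$ and $b'$ gives a disc $b\#b'$. We write $[b]$ for $[\partial b]$.

A \emph{necklace} is such a graph that is a $4$-cycle, and its vertices will be called \emph{beads}. Its medial diagram consists of two curves with four crossings, whose bigons are the beads, see Figure \ref{fig}. Every pair $\alpha,\beta$ with four crossings arises in this way. Indeed, for a suitable numbering $p_1,\dots,p_4$ of the crossings along $\alpha$, the curve $\beta$ consists of arcs $p_1p_2$, $p_3p_4$ on one side of $\alpha$ and arcs $p_2p_3$, $p_4p_1$ on the other.

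\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\draw (0,0) ellipse (1.25 and 0.5);
\draw (0,0) ellipse (0.5 and 1.25);
\node at (0.87,0) {$b_1$}; \node at (0,0.87) {$b_2$};
\node at (-0.87,0) {$b_3$}; \node at (0,-0.87) {$b_4$};
\begin{scope}[xshift=4cm,yshift=-0.1cm]
\foreach \t in {90,210,330} \draw (\t:0.5) circle (0.85);
\node at (90:0.97) {$b_1$}; \node at (210:0.97) {$b_2$};
\node at (330:0.97) {$b_3$}; \node at (0,0) {$b_4$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (-0.5,0) circle (0.85); \draw (0.5,0) circle (0.85);
\draw (0,0) ellipse (0.85 and 1.3);
\node at (-1.1,0) {$b_1$}; \node at (0,0) {$b_2$}; \node at (1.1,0) {$b_3$};
\node at (0,1.03) {$b_4$}; \node at (0,-1.03) {$b_5$};
\end{scope}
\end{tikzpicture}
\caption{The medial diagrams of a necklace, of $K_4$ and of $K_{2,3}$.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:beads}
The defect of the two curves of a necklace, taken in either order, depends only on the unordered set of beads.
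\end{lemma}
\begin{proof}
Draw a complete graph $K_4$ on the beads. Its medial diagram consists of three curves $\alpha_1,\alpha_2,\alpha_3$, any two of which cross at a pair of opposite edges. For $\{i,j,k\}=\{1,2,3\}$, formula \eqref{eq:cocycle} gives
\begin{equation}\label{eq:triple}
D(\alpha_i,\alpha_j\alpha_k)=D(\alpha_i\alpha_j,\alpha_k).
\end{equation}
Assume that some face of $K_4$ contains no puncture, and consider the smoothings of $\alpha_j\alpha_k$. Deleting both edges gives a curve $\gamma_i$ such that $(\alpha_i,\gamma_i)$ is the diagram of one of the three necklaces in $K_4$. Contracting both gives a curve whose bigons with $\alpha_i$ are the faces of $K_4$. One of these is empty and can be removed, so the defect is zero. Each of the other two smoothings has two components crossing $\alpha_i$ twice, and again the defect is zero.

By the rotational symmetry of order three of the tetrahedron, $\gamma_i$ has the same coefficient in $\alpha_j\alpha_k$ as $\gamma_k$ has in $\alpha_i\alpha_j$. So \eqref{eq:triple} reads $D(\alpha_i,\gamma_i)=D(\gamma_k,\alpha_k)$ for all $i\neq k$. Hence the three necklaces have the same defect, in both orders.

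A necklace $b_1b_2b_3b_4$ can always be completed to a $K_4$ with an empty face $b_1b_3b_4$, by drawing the diagonal $b_1b_3$ close to the path $b_3b_4b_1$. Its defect then equals that of the necklace $b_1b_3b_2b_4$, which does not use the edge $b_1b_2$. So the defect is unchanged when this edge, or likewise any edge, is pushed across a puncture. It is therefore invariant under isotopies of the edges that ignore the punctures outside the beads, and the assumption of an empty face can be dropped.

Now shrink the beads to four marked points. The passage from $b_1b_2b_3b_4$ to $b_1b_3b_2b_4$ is the half twist about the edge $b_2b_3$, in either direction according to the sides on which the diagonals are drawn. The half twists about the edges of a necklace generate the mapping class group of the sphere with four marked points, and this group is transitive on necklaces. This proves the lemma.
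\end{proof}

We denote this defect by $\Omega(b_1,b_2,b_3,b_4)$. It is symmetric in its arguments, and it vanishes if a bead contains no puncture.

\begin{lemma}\label{lem:shift}
Let $b_1,\dots,b_5$ be disjoint discs, with $b_1$ and $b_2$ joined to $b_4$ by disjoint edges. Then
\begin{equation}\label{eq:shift}
\begin{split}
&d\,\Omega(b_1\#b_4,b_2,b_3,b_5)+[b_1]\,\Omega(b_2,b_3,b_4,b_5)\\
&\qquad=d\,\Omega(b_1,b_2\#b_4,b_3,b_5)+[b_2]\,\Omega(b_1,b_3,b_4,b_5).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Extend the two edges to a graph $K_{2,3}$ joining $b_1,b_2,b_3$ to $b_4,b_5$. Its medial diagram consists of three curves $\alpha_1,\alpha_2,\alpha_3$, where $\alpha_j$ and $\alpha_k$ cross at the two edges of $b_i$. So \eqref{eq:triple} holds again.

Deleting both edges at $b_i$ leaves $\partial b_i$ and a necklace on the other four discs. Contracting one and deleting the other gives a necklace in which $b_i$ has merged with $b_4$ or $b_5$. Contracting both gives two components crossing $\alpha_i$ twice each, with zero defect. The left-hand side of \eqref{eq:triple} is therefore one of
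\[
F_i^{\pm}=Q^{\pm1}\Omega(b_i\#b_4,b_j,b_k,b_5)+Q^{\mp1}\Omega(b_i\#b_5,b_j,b_k,b_4)+[b_i]\,\Omega(b_j,b_k,b_4,b_5),
\]
and the right-hand side is one of $F_k^\pm$. The two signs agree, by the rotational symmetry of order three about $b_4$ and $b_5$, and both change when $(i,j,k)$ is reversed. The orders $(1,3,2)$ and $(2,3,1)$ thus give $F_1^+=F_2^+$ and $F_1^-=F_2^-$. The two sides of \eqref{eq:shift} are $(QF_i^+-Q^{-1}F_i^-)/(Q-Q^{-1})$ for $i=1,2$.
\end{proof}

\begin{lemma}\label{lem:sets}
The element $\Omega(b_1,b_2,b_3,b_4)$ depends only on the sets $B_j=b_j\cap V$.
\end{lemma}
\begin{proof}
We may assume that these sets are non-empty. Two systems of beads with the same sets differ by a pure mapping class. We prove that $\Omega$ is fixed by all pure mapping classes, by induction on the number of punctures in the beads.

After a homeomorphism the punctures are the vertices of a convex polygon, and each bead is a thin neighbourhood of the convex hull of consecutive vertices. The pure mapping class group is generated by the Dehn twists $t_a$ about the boundaries of neighbourhoods of the chords $a$. A chord inside a bead gives a twist that preserves all beads. For any other chord, each bead either misses $a$ or meets it in one segment containing exactly one endpoint.

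If each bead that meets $a$ contains a single puncture, we may shrink these beads, and then $t_a$ preserves all beads. Otherwise take a bead that meets $a$ and contains several punctures. Write it as $b_1\#b_4$, where $b_1$ is a small disc around the endpoint and $b_4$ misses $a$. Call the other beads $b_2,b_3,b_5$, in such a way that $b_2$ misses $a$, and join $b_2$ to $b_4$ by an edge missing $a$. In \eqref{eq:shift} the second term on each side is fixed by $t_a$, by induction. So we may pass to the beads $b_1$, $b_2\#b_4$, $b_3$, $b_5$. After at most two such steps we reach the previous case.
\end{proof}

We can now write $\Omega(B_1,B_2,B_3,B_4)$ for disjoint subsets of $V$. Relation \eqref{eq:shift} holds for any five disjoint sets and any disjoint discs $b_1,b_2$ with puncture sets $B_1,B_2$.

\begin{lemma}\label{lem:mult}
Let $b'\subset b$ be discs with puncture sets $B'\subseteq B$, and let $\ast$ stand for three disjoint subsets of $V\setminus B$. Then
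\begin{equation}\label{eq:mult}
[b]\,\Omega(B',\ast)=\Omega(B',\ast)\,[b]=d\,\Omega(B\setminus B',\ast)+[b']\,\Omega(B,\ast).
\end{equation}
\end{lemma}
\begin{proof}
Choose curves $\alpha,\beta$ representing $\Omega(B',\ast)$ such that $\beta$ misses $b$ and $\alpha$ cuts $b$ into two halves. One half contains $b'$ and lies in a bigon, and the other contains $B\setminus B'$. Put $\gamma=\partial b$. It crosses $\alpha\cup\beta$ only twice, so \eqref{eq:cocycle} gives
\[
[\gamma]D(\alpha,\beta)=D(\gamma\alpha,\beta),\qquad D(\beta,\alpha)[\gamma]=D(\beta,\alpha\gamma).
\]
In both connected smoothings of $\gamma\cup\alpha$ the bigon has puncture set $B\setminus B'$, and their coefficients add up to $d$. One disconnected smoothing splits off $\partial b'$ and enlarges the bigon to $B$. The other leaves the bigon empty and contributes zero.
\end{proof}

\begin{proposition}\label{prop:central}
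All elements $\Omega(B_1,B_2,B_3,B_4)$ are central in $\cT_n$.
\end{proposition}
\begin{proof}
Fix a curve $\gamma$. We show that $\Omega$ commutes with $[\gamma]$, by induction on the total size of the four sets, which we assume non-empty. Call a set \emph{pure} if it lies on one side of $\gamma$.

We first reduce to four pure sets. Subtracting from \eqref{eq:shift} the same relation with $4$ and $5$ exchanged gives
\begin{align*}
\Omega(B_1\cup B_4,B_2,B_3,B_5)={}&\Omega(B_1,B_2\cup B_4,B_3,B_5)+\Omega(B_1\cup B_5,B_2,B_3,B_4)\\
&-\Omega(B_1,B_2\cup B_5,B_3,B_4).
\end{align*}
If no argument is pure, split one of them into pure parts $B_1$ and $B_4$. Each term on the right then has a pure argument. Suppose next that an argument $B_2$ is pure and another is not. Split the latter into pure parts $B_1$ and $B_4$, with $B_4$ on the side of $B_2$, and choose $b_1,b_2$ disjoint from $\gamma$. By induction the second term on each side of \eqref{eq:shift} commutes with $[\gamma]$. So we may pass to $\Omega(B_1,B_2\cup B_4,B_3,B_5)$, which has more pure arguments.

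Let now all four sets be pure. If they lie on the same side, there is a necklace disjoint from $\gamma$. If exactly one lies on some side, Lemma \ref{lem:mult} applies with $\partial b=\gamma$. If two lie on each side, we can write $\Omega=D(\gamma,\beta)=D(\beta,\gamma)$, and \eqref{eq:cocycle} gives
\[
[\gamma]\,\Omega-\Omega\,[\gamma]=D(\gamma\beta,\gamma)-D(\gamma,\beta\gamma).
\]
Consider a smoothing of $\gamma\cup\beta$ in an annulus around $\gamma$. If two adjacent crossings are smoothed differently, a strand turns back. At most two strands then traverse the annulus, so the defect with $\gamma$ is zero. If all crossings are smoothed alike, the four strands are rotated by one step. This matches the two inner arcs of $\beta$ with its two outer arcs. It gives two components that cross $\gamma$ twice each, so the defect is again zero.
\end{proof}

\section{The presentation of $\cA_n^q$}\label{sec:presentation}

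\subsection{Completeness of the relations}

We first express the relations of Section \ref{sec:algebras} as defects. For an increasing chain of length four, $s_{13}$ and $s_{24}$ form the diagram of a necklace with beads $I_1,\dots,I_4$. Contraction has weight $Q^{-1/2}$ at the edges $12$ and $34$, and weight $Q^{1/2}$ at the edges $23$ and $41$. Deletion has the inverse weight. The smoothings that contract three or four edges add up to $(2d-d)s_{1234}$, and the other eleven give the other eleven terms on the right of \eqref{eq:cross}. So the difference of the two sides of \eqref{eq:cross} is
\begin{equation}\label{eq:gen4}
\Omega(I_1,I_2,I_3,I_4).
\end{equation}
If the fourth bead contains all remaining punctures instead, then the curves $s_{24}$, $s_{34}$, $s_{14}$, $s_4$ become $s_{31}$, $s_{12}$, $s_{23}$, $s_{123}$. A curve around three beads becomes the boundary of the other bead, and the curve around all four becomes contractible. So the difference of the two sides of \eqref{eq:cas} is
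\begin{equation}\label{eq:gen3}
\Omega\big(I_1,I_2,I_3,V\setminus(I_1\cup I_2\cup I_3)\big).
\end{equation}

We call $B_1\cup\dots\cup B_4$ the \emph{support} of $\Omega(B_1,\dots,B_4)$.

\begin{lemma}\label{lem:support}
Let $T\subseteq V$. Modulo the ideal generated by the elements $\Omega$ whose support is a proper subset of $T$, all partitions of $T$ into four non-empty blocks give the same $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{eq:shift} we may transfer a proper part of one block to another block. Such moves lead to a partition into three singletons and a block $B$. A singleton $\{x\}$ is then exchanged for $\{y\}$, with $y\in B$, by transferring $B\setminus\{y\}$ to $\{x\}$. So the moves connect all partitions.
\end{proof}

\begin{proposition}\label{prop:kernel}
The elements \eqref{eq:gen4} and \eqref{eq:gen3} generate $\ker\pi$.
\end{proposition}
\begin{proof}
Let $\mathcal I$ be the ideal they generate. Fix three arguments $\ast$. By \eqref{eq:mult}, the family of sets $B$ with $\Omega(B,\ast)\in\mathcal I$ is closed under differences of nested sets. If this family contains all initial segments of an interval, then it contains all subintervals. It then contains all subsets, since a set is its interval hull minus a set with a smaller hull.

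We have $\Omega(I_1,I_2,I_3,I_4)\in\mathcal I$ for every increasing chain in $V$. This is clear if $n+1\notin I_4$. Otherwise $I_4$ is the last set in \eqref{eq:gen3} minus the interval $I_0$ of all elements preceding $I_1$, and $\Omega(I_0,I_1,I_2,I_3)\in\mathcal I$.

By the first paragraph we may now replace $I_4$ by any set $B_4>I_3$. Keeping $B_4$ fixed, we may next replace $I_3$ by any set $B_3$ between $I_2$ and $B_4$. In the same way we replace $I_2$ by any set $B_2$ between $I_1$ and $B_3$, and finally $I_1$ by any set $B_1<B_2$. Thus $\Omega(B_1,B_2,B_3,B_4)\in\mathcal I$ whenever $B_1<B_2<B_3<B_4$.

Every set with at least four elements has such a partition. By Lemma \ref{lem:support} and induction on the support, all elements $\Omega$ lie in $\mathcal I$. Proposition \ref{prop:four} completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $q\in\mC\setminus\{0,\pm1\}$.
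\begin{enumerate}[(i)]
\item The algebra $\cA_n^q\cong AW(n)_Q$ is presented by the generators $C_A$, $A\subseteq[n]$, with $C_\emptyset=1$, subject to the standard relations \eqref{eq:std} for admissible pairs, the Casimir relations \eqref{eq:cas} and the crossing relations \eqref{eq:cross}.
\item It is the quotient of $\aw$ by the $\binom{n+1}4$ relations \eqref{eq:cas} and the $\binom{n+1}5$ relations \eqref{eq:cross}. For each of these, the difference of the two sides is central in $\aw$.
\item It is isomorphic to $\cS_n$, with $\La_A$ corresponding to $-s_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{prop:iso} and \ref{prop:kernel}, the presentations in (i) and (ii) both define $\cS_n$. The centrality is Proposition \ref{prop:central}. It remains to prove (iii).

For an indeterminate $Q$, the map $s_I\mapsto-\La_I$ extends to an isomorphism by \cite[Theorem 1.1]{CL}. Differences of convention do not matter for intervals: the opposite coproduct used there amounts to reversing the order of the punctures, and reflection in the real axis changes the orientation while fixing each $s_I$. So the $\La_I$ satisfy the relations in (ii) for an indeterminate $Q$. In the PBW basis of $\Uqsl^{\otimes n}$ these are identities over $\mC[Q^{\pm1},(Q^4-1)^{-1}]$, hence they specialize to our $Q$. We obtain a surjection $\cS_n\to AW(n)_Q$. It sends $s_A$ to $-\La_A$ for every $A$, by the recursion.

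To prove injectivity we compare Gelfand-Kirillov dimensions. The quantum trace of \cite{BW} embeds $\cS_n$ into a quantum torus with one generator for each of the $3n-3$ edges of an ideal triangulation. So $\cS_n$ is a domain of dimension at most $3n-3$, and every proper quotient has dimension at most $3n-4$ by \cite[Proposition 3.15]{KL}.

Order the PBW monomials of $\Uqsl^{\otimes n}$ first by their total degree in the $E_j$ and $F_j$, and then lexicographically by the exponents of
\[
E_n,\dots,E_1,\quad F_1,F_n,\dots,F_2,\quad L_1,\dots,L_n.
\]
Leading exponents add under multiplication. Up to a non-zero scalar and terms of lower degree, $\La_{[i;j]}$ equals
\[
\Big(\sum_{k=i}^jL_i\cdots L_{k-1}E_k\Big)\Big(\sum_{k=i}^jF_kL_{k+1}^{-1}\cdots L_j^{-1}\Big).
\]
The elements $\La_{\{j\}}$ ($1\leq j\leq n$), $\La_{\{j,j+1\}}$ ($2\leq j<n$) and $\La_{[j]}$ ($2\leq j\leq n$) therefore have the leading monomials
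\[
E_jF_j,\qquad E_{j+1}F_{j+1}L_j,\qquad E_jF_1L_1L_j^{-1}.
\]
These $3n-3$ exponent vectors are linearly independent. Hence so are the ordered monomials in these elements, and $AW(n)_Q$ has dimension at least $3n-3$. It cannot be a proper quotient of $\cS_n$.
\end{proof}

\subsection{The range of the standard relation}

\begin{theorem}\label{thm:range}
The relation \eqref{eq:BI} holds in $\cA_n^q$ if and only if $(A,B)$ is admissible.
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem \ref{thm:main}, and is due to \cite{DC}. Conversely, assume \eqref{eq:BI} and put $X=A\setminus B$, $Y=A\cap B$, $Z=B\setminus A$. We may suppose that $X$ and $Z$ are non-empty. For $T\subseteq[n]$, filling in the punctures of $[n]\setminus T$ is a morphism of skein algebras that sends $s_A$ to $s_{A\cap T}$. So the relation also holds for $(A\cap T,B\cap T)$.

Suppose $Y=\emptyset$ and the pair is not admissible. Then some four elements belong alternately to $X$ and $Z$, and we find that $s_{13}$ and $s_{24}$ commute in $\cS_4$. This is false, since the basis element $s_{12}s_{34}$ has coefficient $Q^{-2}-Q^2$ in their commutator.

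Suppose $Y\neq\emptyset$ and take $T=\{x,y,z\}$ with $x\in X$, $y\in Y$, $z\in Z$. If $(x,y,z)$ is not in positive cyclic order, then $(B\cap T,A\cap T)$ is admissible. The right-hand side of \eqref{eq:BI} is symmetric in this case, so $s_{A\cap T}$ and $s_{B\cap T}$ commute in $\cS_3$. This is false, since their two connected smoothings are not isotopic. Hence all such triples are in positive cyclic order.

It follows that in the cyclic order on $A\cup B$, a run of elements of $X$ is followed by a run of $Y$, then one of $Z$, then one of $X$. A second round would produce a triple in the order $x,z,y$. So there is only one round, and $(A,B)$ is admissible.
\end{proof}

\section{The quotient by the Casimir relations}\label{sec:sharp}

The Casimir relations cannot be omitted from Theorem \ref{thm:main}: setting $C_A=0$ for all $A\neq\emptyset$ satisfies \eqref{eq:std} and \eqref{eq:cross}, but not \eqref{eq:cas}. We now turn to the crossing relations.

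Let $\baw$ be the quotient of $\aw$ by the relations \eqref{eq:cas} and all their images under the braid group. Equivalently, we divide by all elements $\Omega$ with support $V$. These span the family of central elements of \cite{CFPR}, which is produced from the rank one Casimir relation by braid automorphisms and coproduct maps. Indeed, a coproduct map doubles a puncture, so it sends an $\Omega$ with full support to another one.

For disjoint sets we abbreviate $X\cup Y$ to $XY$. When $c_\alpha$ and $c_\beta$ commute, \eqref{eq:curve} takes the form
\begin{equation}\label{eq:scalar}
c_{XZ}+c_{XY}c_{YZ}=c_Xc_Z+c_Yc_{XYZ},
\end{equation}
where each curve is labelled by the punctures on one of its sides. Conversely, any numbers $c_A$, $A\subseteq[n]$, with $c_\emptyset=1$ that satisfy \eqref{eq:scalar} for all disjoint $X,Y,Z$ define a character of $\cT_n$. Put
\[
\kappa=4d^2(2-d^2)=4d^2(q+q^{-1}).
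\]

\begin{lemma}\label{lem:signs}
The solutions of \eqref{eq:scalar} with $c_\emptyset=1$ and all $c_A=\pm1$ are
\begin{equation}\label{eq:signs}
c_A=(-1)^{\binom{|A\cap S|}2}\prod_{j\in A}\epsilon_j,\qquad S\subseteq[n],\quad\epsilon_1,\dots,\epsilon_n\in\{\pm1\}.
\end{equation}
Each of them defines a character of $\baw$. On $\Omega(\{i\},\{j\},\{k\},\{l\})$, with distinct $i,j,k,l\in S$, it takes the value $\pm\kappa$.
\end{lemma}
\begin{proof}
Multiplying $c_A$ by $\prod_{j\in A}\epsilon_j$ preserves \eqref{eq:scalar}, so we may assume $c_j=1$ for all singletons. By \eqref{eq:scalar}, a solution is then determined by the graph of pairs $ij$ with $c_{ij}=-1$. Since $c_{ijk}=c_{ik}+c_{ij}c_{jk}-1\neq-3$, the components of this graph are complete. Suppose $ij$ and $kl$ were edges in different components. Then $c_{ijk}=c_{jkl}=-1$, and $(X,Y,Z)=(\{i\},\{l\},\{j,k\})$ would give $c_{ijkl}=-3$. So the edges form a single complete graph on some set $S$.

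Conversely, let $x,y,z$ be the numbers of elements of $S$ in $X,Y,Z$. For \eqref{eq:signs}, equation \eqref{eq:scalar} reduces to $(1-(-1)^{xz})(1-(-1)^{y(x+z)})=0$, which always holds.

To verify \eqref{eq:cas} for any three disjoint sets, put $p=c_1c_2c_3c_{123}$. After division by $d^2$ the relation becomes
\[
d^2(1+p)=d(1+p)\left(Q^{-1}c_1c_2c_{12}+Q\,c_2c_3c_{23}\right).
\]
This is trivial if $p=-1$. If $p=1$, then \eqref{eq:scalar} forces $c_{12}=c_1c_2$ and $c_{23}=c_2c_3$, and it holds as well. Finally, for four elements of $S$ with all $\epsilon_j=1$, the difference of the two sides of \eqref{eq:cross} is
\[
d^2-(d^2-2)d^2-d^4+d^2+4d^2-2d^4=\kappa.
\]
Other signs multiply this by $\epsilon_i\epsilon_j\epsilon_k\epsilon_l$.
\end{proof}

For $n=4$ and $S=[4]$, these sixteen characters are the $q$-analogs of Luo's exceptional trace functions on the five-holed sphere \cite{Luo}.

\begin{theorem}\label{thm:sharp}
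For $n\geq4$ and every $q\neq0,\pm1$, the surjection $\baw\to\cA_n^q$ is not injective. If moreover $q^3\neq1$ and $q^4\neq1$, then
\[
\baw\cong\cA_n^q\times\mC^{N},\qquad N=2^n\sum_{k=4}^n\binom nk,
\]
where the one-dimensional factors are the characters \eqref{eq:signs} with $|S|\geq4$.
\end{theorem}
\begin{proof}
If $\kappa\neq0$, the first claim follows from Lemma \ref{lem:signs}. The following argument also covers $q=\pm i$. The algebra $\cS_n$, the description of $\baw$ by curves and the characters \eqref{eq:signs} are all defined over the principal ideal domain $R=\mC[Q^{\pm1},(Q^4-1)^{-1}]$, with $Q$ an indeterminate. Since $\cS_n$ is free over $R$, the kernel is a direct summand and commutes with specialization. A character with $|S|\geq4$ maps it onto a non-zero ideal of $R$, which is free of rank one. So no specialization of the kernel vanishes.

Assume now $q^3\neq1$ and $q^4\neq1$, so that $d^2\neq3$ and $\kappa\neq0$. We proceed in three steps.

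\emph{Step 1.} Let $B_1,\dots,B_5$ partition $V$ into non-empty sets, and let $\Omega_i\in\baw$ be the element whose arguments are the four sets other than $B_i$. Choose disjoint discs $b_i$ with puncture sets $B_i$ and put $c_i=c_{\partial b_i}$. Let $c_{ij}$ belong to any curve around $B_i\cup B_j$. Relations \eqref{eq:mult} and \eqref{eq:shift} become
\[
c_{ij}\Omega_i=-\Omega_j,\qquad c_i\Omega_i=c_j\Omega_j.
\]
So the central elements $\Omega_i$ have the same annihilator. Modulo this annihilator, $c_{ij}$ is central and independent of the chosen curve, and
\[
c_{ij}^2=1,\qquad c_{ij}c_{jk}=-c_{ik},\qquad c_i=-c_{ij}c_j.
\]
In particular $t=c_i^2$ does not depend on $i$. Equation \eqref{eq:scalar} gives $c_ic_k+c_jc_{45}=0$ for $\{i,j,k\}=\{1,2,3\}$. The Casimir relation for $B_1,B_2,B_3$, divided by $d^2$, thus reads
\[
1=(d^2-2)+3t-d^2t.
\]
As $d^2\neq3$, we get $t=1$. Hence $c_{ij}=-c_ic_j$ and $c_1c_2c_3c_4c_5=1$. Substituting in \eqref{eq:cross}, as in Lemma \ref{lem:signs}, gives $\Omega_i=\kappa c_i$ modulo the annihilator.

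We conclude that $\Omega_i^3=\kappa^2\Omega_i$ in $\baw$. Moreover, in any quotient where one $\Omega_i$ is a non-zero scalar, we have
\begin{equation}\label{eq:five}
c_j=\Omega_j/\kappa=\pm1,\qquad c_{jk}=-c_jc_k
\end{equation}
for all $j\neq k$ and all choices of curves.

\emph{Step 2.} By Step 1 and Proposition \ref{prop:central}, $\baw$ is a finite product of algebras in which every $\Omega$ is one of the scalars $0,\pm\kappa$. The factor in which they all vanish is $\cA_n^q$. Consider any other non-zero factor. We show that every $c_\gamma$ equals $\pm1$ in it.

Let $T$ be minimal among the supports of non-zero elements $\Omega$. Then $T\neq V$, and by Lemma \ref{lem:support} all partitions of $T$ into four non-empty blocks give a non-zero $\Omega$. So $c_{\{x\}}=\pm1$ for $x\in T$, by \eqref{eq:five}. If $|T|\geq5$, choose a partition with a block $B\supsetneq\{x\}$. Then \eqref{eq:mult} with $B'=\{x\}$ gives $c_{\{x\}}=0$, a contradiction. Hence $|T|=4$.

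Let $W=V\setminus T$, let $U\subseteq W$, and let $x,y\in T$ be distinct. Formula \eqref{eq:five} applies to the partition of $V$ into $W$ and four singletons. With $\ast$ denoting the three singletons other than $\{x\}$, relation \eqref{eq:mult} gives
\begin{align*}
c_U\,\Omega(W,\ast)&=c_W\,\Omega(U,\ast)+\Omega(W\setminus U,\ast),\\
c_{Ux}\,\Omega(\{x\},\ast)&=c_x\,\Omega(Ux,\ast)-\Omega(U,\ast).
\end{align*}
So $c_U$ and $c_{Ux}$ are integers, independent of the chosen curves, and the same holds for $c_{Uy}$. Now take any curve around $Uxy$ and apply \eqref{eq:scalar} inside it, using $c_{xy}=-c_xc_y$. The choices $Y=\{x\}$ and $Y=\{y\}$ together give
\[
c_{Uxy}=-c_xc_yc_U,\qquad c_yc_{Ux}=c_xc_{Uy}.
\]
The choice $Y=U$ then gives $c_U^2+c_{Ux}^2=2$. Hence $c_U$, $c_{Ux}$ and $c_{Uxy}$ all equal $\pm1$. Every curve has a side with at most two points of $T$. The factor is therefore $\mC$, and it is given by one of the characters \eqref{eq:signs}.

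\emph{Step 3.} It remains to decide which characters \eqref{eq:signs} are non-zero on some $\Omega$. Those with $|S|\geq4$ are, by Lemma \ref{lem:signs}. Conversely, if some $\Omega$ is non-zero, then \eqref{eq:five} gives $c_{jk}=-c_jc_k$ for the four blocks that do not contain $n+1$. Each of these must meet $S$, so $|S|\geq4$. Such a character determines $S$ and the $\epsilon_j$, which gives the stated value of $N$.
\end{proof}

\section*{Conclusions}

The standard relation holds exactly for admissible pairs, and these relations define the algebra $\aw$. Dividing by two explicit families of central elements gives the higher rank $q$-Bannai-Ito and Askey-Wilson algebra, for all $q\neq0,\pm1$. For $n\geq4$ neither family can be omitted, although we do not claim that each individual relation is needed. At the four values $q=\pm i$ and $q=e^{\pm2\pi i/3}$ we have shown that the kernel of $\baw\to\cA_n^q$ is non-zero, but we have not determined its structure.

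\end{document}
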